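# Regular Programs and Regular Languages: The Need for Auxiliary Atoms in Answer Set Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every program with nested expressions and explicit negation can be rewritten as a regular (flat, disjunctive) program with the same answer sets. We prove that this cannot be done at polynomial cost: a single cardinality constraint already needs superpolynomially many regular rules. We also prove that eliminating disjunction from regular programs has superpolynomial cost. Neither result relies on a complexity-theoretic assumption. The same method gives an exact characterisation. Read an answer set as a word, with one letter for true atoms, another for explicitly false atoms and none for undefined ones. Then a language is represented by regular programs of polynomial size if and only if a finite automaton accepts it. In particular, parity has programs without disjunction with $O(n^3)$ rules, which refutes a published exponential lower bound.

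## 1 Introduction

The syntax of logic programs under the answer set semantics (Gelfond and Lifschitz 1991) has been enlarged several times, and each extension has come with a way back to flat rules. Lifschitz, Tang and Turner (1999) allowed conjunction, disjunction and default negation to be nested, and showed how to remove the nesting. Cabalar and Ferraris (2007) obtained a similar reduction for arbitrary propositional theories. Aguado et al. (2019) turned explicit negation $\sim$ into a connective that can be nested as well. They proved that the resulting programs still reduce to *regular* programs, whose rules have a conjunction of literals as body and a disjunction of literals as head. These reductions keep the atoms of the input, but their output may be exponentially large. This leaves open whether nesting lets us say anything concisely that flat rules cannot.

Two variants of this question are settled. If auxiliary atoms may be introduced and later hidden, there is a polynomial translation (Pearce et al. 2002). If the atoms are fixed and the translation must be *strongly* equivalent, there is none (Cabalar, Pearce and Valverde 2005). The remaining variant is the one normally used to compare knowledge representation languages (Gogic et al. 1995; Lifschitz and Razborov 2006): we only ask for the same answer sets. Lower bounds are harder here, because the new program may work in a way that has nothing to do with the old one.

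To see the difficulty, suppose we monitor $n$ trains. For each $i$, an answer set may contain $p_i$ (train $i$ is known to be present), ${\sim}p_i$ (it is known to be missing) or neither. Consider the conditions:

1. an odd number of trains is known to be present;
2. more trains are known to be present than are known to be missing.

Both have formulas, and hence nested programs, of polynomial size (Wegener 1987). Neither has polynomial-size circuits of bounded depth (Furst, Saxe and Sipser 1984), so one may expect both to be hard for flat rules. Indeed, Shen and Zhao (2014) published an exponential lower bound for parity in *canonical* programs, which are the regular programs without disjunction. That bound is false. A program can use the literals of a candidate answer set as working memory during the minimality check, and this is enough to handle the first condition. As we will see, it is not enough for the second.

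In this paper, we determine how far this working memory goes. We prove the following.

- A condition on the sequence of signs of the defined atoms has regular programs of polynomial size exactly when it is a regular language (Theorem 2).
- The constraint "at least $k$ of $n$ atoms" has no regular programs of size $n^d$ with $d$ independent of $k$ (Theorem 3). Hence nested expressions cannot be flattened at polynomial cost without auxiliary atoms. The cost becomes polynomial for this constraint if the remaining atoms are made explicitly false.
- Regular programs are superpolynomially more succinct than canonical programs (Theorem 4).

The lower bounds are unconditional, and they apply to arbitrary, even non-computable, translations. They are superpolynomial, and we obtain no explicit rate. For cardinality constraints an exponential bound is impossible, since $n^{O(\log k)}$ rules suffice.

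Section 2 recalls the semantics and Section 3 contains the upper bounds. Section 4 shows that every polynomial-size sequence of programs has a limit with a simple combinatorial structure. This limit is applied to nested expressions in Section 5 and to disjunction in Section 6. Sections 7 and 8 discuss earlier work and open questions.

## 2 Nested expressions and regular programs

We follow Aguado et al. (2019). A *nested expression* is built from atoms, $\top$ and $\bot$ with $\wedge$, $\vee$, default negation $\neg$ and explicit negation $\sim$. A *rule* is an implication between nested expressions, and a *program* is a finite set of rules. Its *size* is the number of symbols in it. By a *literal* we always mean an explicit literal, $p$ or ${\sim}p$. An *interpretation* is a set of literals that does not contain both $p$ and ${\sim}p$ for any $p$. We write $[n]=\{1,\dots,n\}$.

Satisfaction and falsification by an interpretation $T$ are defined together:

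| Expression | is satisfied | is falsified |
|---|---|---|
| $\top$ | always | never |
| $\bot$ | never | always |
| $p$ | if $p\in T$ | if ${\sim}p\in T$ |
| $F\wedge G$ | if both are satisfied | if at least one is falsified |
| $F\vee G$ | if at least one is satisfied | if both are falsified |
| ${\sim}F$ | if $F$ is falsified | if $F$ is satisfied |
| $\neg F$ | if $F$ is not satisfied | if $F$ is satisfied |

The *reduct* $\Pi^T$ replaces each outermost subexpression $\neg F$ of $\Pi$ by $\bot$ if $T$ satisfies $F$, and by $\top$ otherwise. A *model* of a program satisfies the head of each rule whose body it satisfies. An interpretation $T$ is an *answer set* of $\Pi$ if it is a minimal model of $\Pi^T$. Two programs are *equivalent* if they have the same answer sets.

A rule $r$ is *regular* if it has the form

$$\bigwedge_{A\in B}A\ \wedge\ \bigwedge_{A\in P}\neg\neg A\ \wedge\ \bigwedge_{A\in N}\neg A\ \to\ \bigvee_{A\in H}A$$

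for finite sets of literals $B,P,N,H$, also written $B(r),P(r),N(r),H(r)$. Aguado et al. put $\neg A$ in the head where we put $\neg\neg A$ in the body. The reducts of the two forms have the same models. The rule is *canonical* if $|H|\le1$. A program is regular (canonical) if all its rules are. Canonical rules include normal rules, constraints and choice rules $\neg\neg A\to A$. Our lower bounds count rules, whatever their length.

We say that $r$ is *active* in $T$ if $B\cup P\subseteq T$ and $N\cap T=\emptyset$. A set $J$ *violates* $r$ if $B\subseteq J$ and $H\cap J=\emptyset$. A subset $J\subseteq T$ fails to be a model of the reduct of $r$ exactly when $r$ is active in $T$ and $J$ violates $r$. This gives the following description of answer sets.

**Observation 1.** *An interpretation $T$ is an answer set of a regular program iff $T$ violates no rule active in $T$, and every proper subset of $T$ violates some rule active in $T$.* □

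In particular, every literal in an answer set occurs in the head of some rule.

**Definition 1 (Representation).** Let $T$ be an interpretation over $p_1,\dots,p_n$. The *word* of $T$ is obtained by going through $i=1,\dots,n$ and writing $+$ if $p_i\in T$, writing $-$ if ${\sim}p_i\in T$, and writing nothing otherwise. A program *represents* $L\subseteq\{+,-\}^*$ *on $n$ atoms* if its answer sets are exactly the interpretations over $p_1,\dots,p_n$ whose word is in $L$. □

The two conditions on trains are of this kind, and so are cardinality constraints.

**Example 1.** For $j\ge1$ and a nonempty set $X$ of atoms, define a formula $F_j(X)$ saying that at least $j$ of them are true. Put $F_1(\{p\})=p$, and $F_j(\{p\})=\bot$ for $j>1$. If $|X|>1$, split $X$ into halves $X',X''$ and put

$$F_j(X)=F_j(X')\vee F_j(X'')\vee\bigvee_{0<i<j}\big(F_i(X')\wedge F_{j-i}(X'')\big).$$

Induction on $j$ shows that, for fixed $j$, this formula has size $O(|X|\log^{j-1}|X|)$. Let $\Theta_{k,n}$ be the nested program

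$$\neg\neg p_i\to p_i\quad(i\in[n]),\qquad\qquad\neg F_k(\{p_1,\dots,p_n\})\to\bot .$$

Its answer sets are the subsets of $\{p_1,\dots,p_n\}$ with at least $k$ elements. They are also the answer sets of the single cardinality rule $k\,\{p_1,\dots,p_n\}$ of Simons, Niemelä and Soininen (2002). □

## 3 Computing inside an answer set

We start with parity. The idea is to derive every second atom of the candidate answer set, and to derive all the others if the last atom is reached.

**Proposition 1.** *There is a canonical program with $O(n^3)$ rules whose answer sets are the subsets of $\{p_1,\dots,p_n\}$ of odd size.*

*Proof.* Take the constraint $\neg p_1\wedge\dots\wedge\neg p_n\to\bot$ and the following rules, with indices in $[n]$:

$$\begin{aligned}
\neg\neg p_i\wedge\bigwedge_{h<i}\neg p_h&\ \to\ p_i,\\
p_i\wedge\neg\neg p_j\wedge\neg\neg p_l\wedge\bigwedge_{i<h<l,\ h\ne j}\neg p_h&\ \to\ p_l&&(i<j<l),\\
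p_i\wedge\neg\neg p_j\wedge\bigwedge_{h>i}\neg p_h&\ \to\ p_j&&(j<i).
\end{aligned}$$

The constraint excludes the empty set. Let $T=\{t_1,\dots,t_k\}$ be nonempty and listed by increasing index. Leaving out their negated parts, the rules active in $T$ are $\top\to t_1$, the rules $t_a\to t_{a+2}$ for $a\le k-2$, and the rules $t_k\to t_a$ for $a<k$. If $k$ is odd, the only subset of $T$ that violates none of them is $T$. If $k$ is even, the proper subset $\{t_1,t_3,\dots,t_{k-1}\}$ violates none of them. □

The same idea works for any finite automaton. Call an interpretation *complete* if it contains $p_i$ or ${\sim}p_i$ for each $i\in[n]$.

**Proposition 2.** *Let $L\subseteq\{+,-\}^*$ be accepted by a deterministic automaton with state set $Q$, where $|Q|\ge2$, and let $n\ge2$.*

*(i) Some canonical program with $n^{O(\log|Q|)}$ rules represents $L$ on $n$ atoms.*

*(ii) Some canonical program with $(n|Q|)^{O(1)}$ rules has as answer sets exactly the complete interpretations over $p_1,\dots,p_n$ whose word is in $L$.*

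*Proof.* Let $q_0$ be the initial state and $\delta$ the transition function, extended to words. Put $h=\lceil\log_2|Q|\rceil$ and $b=4h+3$. Give the states distinct codes $\beta(q)\in\{0,1\}^h$ and define

$$C(q)=\{1,2\}\cup\{4j+2\beta_j(q):j\in[h]\}\ \subseteq\ [b-1].$$

The only consecutive numbers in $C(q)$ are $1$ and $2$. Also, $C(q)\subseteq C(q')$ implies $q=q'$.

A *segment* is a nonempty sequence $\sigma=(A_1,\dots,A_l)$ of literals with strictly increasing indices. Let $\mathit{seg}(\sigma)$ be the conjunction of all $\neg\neg A_j$ and of $\neg A$ for every literal $A$ whose index lies strictly between those of two neighbours in $\sigma$. It says that $\sigma$ lists consecutive members of the interpretation. Let $\mathit{first}(\sigma)$ be the conjunction of $\neg A$ for all literals with index below that of $A_1$. Define $\mathit{last}(\sigma)$ in the same way for indices above that of $A_l$. The program has the following rules.

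- **(a)** $\mathit{first}(\sigma)\wedge\mathit{seg}(\sigma)\wedge\mathit{last}(\sigma)\to A_j$, when $l<b$, the word of $\sigma$ is in $L$, and $j\in[l]$. If the empty word is not in $L$, we also add the constraint whose body contains $\neg A$ for every literal $A$.
- **(b)** $\mathit{first}(\sigma)\wedge\mathit{seg}(\sigma)\to A_j$, when $l=b$ and $j\in C(q_0)$.
- **(c)** $\mathit{seg}(\sigma)\wedge\bigwedge_{i\in C(q)}A_i\to A_{b+j}$, when $l=2b$, $q\in Q$ and $j\in C(\delta(q,u))$. Here $u$ is the word of $A_1,\dots,A_b$.
- **(d)** $\mathit{seg}(\sigma)\wedge\mathit{last}(\sigma)\wedge\bigwedge_{i\in C(q)}A_i\wedge\neg\neg A\to A$, when $b\le l<2b$, the word of $\sigma$ leads from $q$ to an accepting state, and $A$ is any literal.

If $|T|<b$, only the rules in (a) written for $T$ itself can be active. So $T$ is an answer set iff its word is in $L$.

Suppose $|T|\ge b$. Every active rule has its head in $T$, so $T$ violates none of them. Cut $T$, in order, into blocks of $b$ literals and a remainder of fewer than $b$. Let $J$ contain, from each block, the literals at the positions $C(q)$, where $q$ is the state in which the automaton enters that block. Then $J\ne T$. By (b) and (c), every subset of $T$ that violates no active rule contains $J$.

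If the word of $T$ is in $L$, the rules (d) for the last block and the remainder force any such subset to be $T$. Hence $T$ is an answer set.

If the word is not in $L$, we claim that $J$ violates no active rule. This is clear for (b). Consider an active rule (c) or (d) with $B\subseteq J$. Then $A_1,A_2\in J$ are consecutive in $T$, so $\sigma$ starts at the beginning of a block. Since no code contains another, $q$ is the state in which that block is entered. In case (c), the head is therefore in $J$. Case (d) cannot occur, since it would put the word of $T$ in $L$. Thus $T$ is not an answer set.

There are at most $(2n+1)^{2b}$ segments of length at most $2b$, and each contributes $O(|Q|(b+n))$ rules. This proves (i).

For (ii), add the constraints $\neg p_i\wedge\neg{\sim}p_i\to\bot$ and keep only the segments whose indices are consecutive integers. The rules for other segments are never active in a complete interpretation. At most $n2^{2b+1}=O(n|Q|^8)$ segments remain. □

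## 4 Limits of polynomial-size programs

A program may treat each atom differently, and programs for different $n$ need not resemble each other. We now remove both kinds of irregularity. For use in Section 6, we allow atoms with one or two arguments, which are positive integers.

A *placed word* over a finite alphabet $\Sigma$ is a function $w:X\to\Sigma$, where $X$ is a finite set of positive integers. It *spells* the word obtained by reading $X$ in increasing order. We identify an ordinary word of length $k$ with its placement on $[k]$.

**Definition 2 (Scheme).** A *scheme* $\tau$ assigns to each letter $a$ a finite consistent set $\tau(a)$ of unary predicate symbols and explicit negations of such symbols. To each pair of letters it assigns a finite set $\tau(a,a')$ of binary predicate symbols. The interpretation associated with a placed word $w:X\to\Sigma$ is

$$T(w)=\{\ell(i):i\in X,\ \ell\in\tau(w(i))\}\ \cup\ \{\ell(i,j):i,j\in X,\ i\ne j,\ \ell\in\tau(w(i),w(j))\}.\qquad\square$$

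For $I\subseteq X$, the set $T(w|_I)$ consists of the literals of $T(w)$ whose arguments all lie in $I$. Definition 1 corresponds to the *basic scheme*, in which $\tau(+)=\{p\}$, $\tau(-)=\{{\sim}p\}$, there are no binary predicates, and $p(i)$ stands for $p_i$. Fix a scheme for the rest of this section.

**Definition 3 (Clause system).** A *clause* over $w:X\to\Sigma$ is a triple $(S,B,H)$ with $S\subseteq X$, $B\subseteq T(w|_S)$ and $H\subseteq T(w)$. We call $S$ its *support*. A set $J$ *violates* the clause if $B\subseteq J$ and $H\cap J=\emptyset$.

A *clause system* $\Gamma$ assigns to every placed word $w$ a set $\Gamma(w)$ of clauses over $w$, subject to the following *heredity* condition:

$$(S,B,H)\in\Gamma(w)\ \text{ and }\ S\subseteq I\subseteq X\quad\text{imply}\quad(S,B,H\cap T(w|_I))\in\Gamma(w|_I).$$

The system *accepts* $w$ if $T(w)$ violates no clause of $\Gamma(w)$ and every proper subset of $T(w)$ violates one. It has *width at most $d$* if all supports have at most $d$ elements. It is *Horn* if $|H|\le1$ in all clauses. It is *invariant* if order-preserving renamings of positions carry $\Gamma(w)$ to $\Gamma(w')$ whenever they carry $w$ to $w'$. □

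Let $\Pi$ be a regular program. A rule for which $B\cup P$ contains a literal outside the vocabulary of the scheme is never active in any $T(w)$, and we ignore it. For any other rule $r$, let $\mathrm{supp}(r)$ be the set of arguments occurring in $B(r)\cup P(r)$. Define

$$\Gamma_\Pi(w)=\{(\mathrm{supp}(r),\,B(r),\,H(r)\cap T(w)):r\in\Pi\text{ is active in }T(w)\}.$$

**Lemma 1.** *$\Gamma_\Pi$ is a clause system. It accepts $w$ iff $T(w)$ is an answer set of $\Pi$, and it is Horn if $\Pi$ is canonical.*

*Proof.* Let $r$ be active in $T(w)$, and let $I$ be a subset of the domain that contains $\mathrm{supp}(r)$. Then $B(r)\cup P(r)\subseteq T(w|_I)$. Also, $N(r)$ is disjoint from $T(w|_I)\subseteq T(w)$. So $r$ is active in $T(w|_I)$, which gives heredity. The other claims follow from Observation 1 and the definitions. □

Heredity is where we use the flat form of the rules. However many negated literals a body has, deleting literals from the interpretation cannot make their conjunction false.

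**Theorem 1 (Limit).** *Let $c,d$ be positive integers. For each $n$ in some infinite set, let $\Pi_n$ be a regular program with at most $cn^d$ rules. Then there is an invariant clause system $\Gamma$ of width at most $d$ with the following property. For every $K$, there are $n$ and a $K$-element set $Z\subseteq[n]$ such that $\Gamma(w)=\Gamma_{\Pi_n}(w)$ for all placed words $w$ with domain contained in $Z$.*

*Proof.* For a $k$-element set $X\subseteq[n]$, define the *colour* of $X$ under $\Pi_n$ to be the following function on $\Sigma^k$. Given a word, place it on $X$, take its set of clauses in $\Gamma_{\Pi_n}$, and rename $X$ to $[k]$ in order. The number of possible colours is finite, and is bounded in terms of $k$ and the scheme alone.

Call a sequence of colours $(\gamma_0,\dots,\gamma_K)$ *good* if both of the following hold:

- all supports occurring in it have at most $d$ elements;
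- there are $n$ and a $K$-element set $Z\subseteq[n]$ such that, for each $k\le K$, all $k$-element subsets of $Z$ have colour $\gamma_k$ under $\Pi_n$.

We show that a good sequence exists for every $K$. Apply Ramsey's theorem once for each $k\le K$. This gives a number $M$, independent of $n$, such that every $M$-element subset of $[n]$ contains a $K$-element set in which the colour of a subset depends only on its size.

Take an available $n>cM^{d+1}$, and choose an $M$-element set $Y\subseteq[n]$ uniformly at random. If $|\mathrm{supp}(r)|>d$, then $\mathrm{supp}(r)\subseteq Y$ has probability at most $(M/n)^{d+1}$. The expected number of such rules with support in $Y$ is thus at most $cM^{d+1}/n<1$. Fix a set $Y$ for which there are none. Every rule active in some $T(w)$ with domain in $Y$ has its support in $Y$, so that support has at most $d$ elements. The set $Z\subseteq Y$ provided by the choice of $M$ now yields a good sequence.

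Every initial part of a good sequence is good, as is seen by shrinking $Z$. There are finitely many good sequences of each length. By König's lemma, there is an infinite sequence $\gamma_0,\gamma_1,\dots$ all of whose initial parts are good.

Put $\Gamma(w)=\gamma_k(w)$ for $w\in\Sigma^k$, and extend $\Gamma$ to all placed words by renaming. Invariance, the width bound and the stated property hold by construction. Finally, every placed word has a copy inside one of the sets $Z$. On that copy and all its restrictions, $\Gamma$ agrees with a single system $\Gamma_{\Pi_n}$. Heredity therefore follows from Lemma 1. □

We call $\Gamma$ a *limit* of the programs $\Pi_n$. By Lemma 1, a limit of canonical programs is Horn. Moreover, if all $\Pi_n$ give the same verdict on all placements of a word in $[n]$, then $\Gamma$ gives that verdict too.

A limit may still contain infinitely many different clauses. To control them, we use two classical facts. A *subword* is obtained by deleting letters. A quasi-order is a *well-quasi-order* if every infinite sequence $x_1,x_2,\dots$ has indices $i<j$ with $x_i\le x_j$.

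- **(F1)** Finite sequences over a well-quasi-order are well-quasi-ordered by embedding. Here one sequence embeds in another if it is termwise below a subsequence of it (Higman 1952).
- **(F2)** Every subword-closed language over a finite alphabet is a finite union of finite products of languages of the forms $\{\varepsilon,a\}$ and $\Omega^*$, where $a$ is a letter and $\Omega$ is a set of letters (see Abdulla et al. 2004). In particular, it is regular.

A *marked word* over a finite alphabet $\Delta$ is a word with some of its positions marked. We view it as a word over two copies of $\Delta$. A set of marked words is *$d$-hereditary* if its members have at most $d$ marks and it is closed under deletion of unmarked letters.

**Lemma 2.** *Fix $\Delta$ and $d$.*

*(i) Every $d$-hereditary set is a regular language.*

*(ii) Every infinite sequence $V_1,V_2,\dots$ of $d$-hereditary sets has indices $i<j$ with $V_i\subseteq V_j$.*

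*Proof.* Let $\#$ be a new letter. For a marked word $v$ with $e\le d$ marks, put $\hat v=v\,\#^{d-e}$. For a $d$-hereditary set $V$, let $D(V)$ be the set of all subwords of the words $\hat v$ with $v\in V$.

Suppose $\hat v$ is a subword of $\hat u$. Counting marks and occurrences of $\#$ shows that $v$ and $u$ have equally many marks. Hence $v$ results from $u$ by deleting unmarked letters. It follows that

$$v\in V\iff\hat v\in D(V)$$

for every $v$ with at most $d$ marks. By (F2), $D(V)$ is regular. So, for each $e\le d$, the members of $V$ with exactly $e$ marks form a regular language. This proves (i).

For (ii), use (F2) to write each $D(V_i)$ as a finite list of products. Each product is a word over a fixed finite alphabet of factors. Since every factor contains $\varepsilon$, deleting factors from a product gives a sublanguage. By (F1), applied twice, there are $i<j$ such that each product in the list for $D(V_i)$ is a subword of a product in the list for $D(V_j)$. Hence $D(V_i)\subseteq D(V_j)$, and so $V_i\subseteq V_j$. □

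## 5 The cost of eliminating nested expressions

In this section we use the basic scheme. Then $T(w)$ has exactly one literal for each position of $w$. A pair $(w,J)$ with $J\subseteq T(w)$ can thus be written as a word over $\Delta=\Sigma\times\{0,1\}$, whose second component records membership in $J$. For an invariant system $\Gamma$, let $V(\Gamma)$ be the set of all such words $(w,J)$, with a set $S$ of positions marked, for which $J$ violates a clause of $\Gamma(w)$ with support $S$.

**Lemma 3.** *If $\Gamma$ is invariant and has width at most $d$, then $V(\Gamma)$ is $d$-hereditary.*

*Proof.* Let $J$ violate $(S,B,H)\in\Gamma(w)$, and keep only a set of positions $I\supseteq S$. Since $B\subseteq T(w|_S)$, the set $J\cap T(w|_I)$ still contains $B$, and it is still disjoint from $H$. So it violates the clause $(S,B,H\cap T(w|_I))$ of $\Gamma(w|_I)$. Invariance allows us to renumber the remaining positions. □

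**Theorem 2 (Characterisation).** *For any $L\subseteq\{+,-\}^*$, the following are equivalent.*

*(i) $L$ is a regular language.*

*(ii) There is a polynomial $\pi$ such that, for every $n$, some canonical program with at most $\pi(n)$ rules represents $L$ on $n$ atoms.*

*(iii) There is a polynomial $\pi$ such that, for infinitely many $n$, some regular program with at most $\pi(n)$ rules represents $L$ on $n$ atoms.*

*Proof.* Proposition 2 shows that (i) implies (ii), and (ii) clearly implies (iii).

Assume (iii), and let $\Gamma$ be a limit of the given programs. It accepts exactly the words in $L$. By Lemmas 2 and 3, $V(\Gamma)$ is regular. Erasing the marks gives a regular language $W\subseteq\Delta^*$, consisting of the pairs $(w,J)$ such that $J$ violates some clause of $\Gamma(w)$.

Let $W_1=(\Sigma\times\{1\})^*$ be the language of pairs with $J=T(w)$. By the definition of acceptance, the complement of $L$ is the projection onto $\Sigma^*$ of

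$$(W\cap W_1)\ \cup\ \big(\Delta^*\setminus(W\cup W_1)\big).$$

Regular languages are closed under Boolean operations and projection, so $L$ is regular. □

**Example 2.** The words with an odd number of letters $+$ form a regular language. The words with more letters $+$ than $-$ do not. So the first condition on trains in the introduction has canonical programs of polynomial size. The second needs more than $n^d$ regular rules, for every $d$ and all sufficiently large $n$. □

For each fixed $k$, the constraint of Example 1 defines a regular language, and Proposition 2 gives a program with $n^{O(\log k)}$ rules for $k\geq2$. We now show that the exponent must grow with $k$.

**Theorem 3 (Cardinality constraints).** *For every $d$ there is $k_0$ such that, for each $k\ge k_0$ and all sufficiently large $n$, every regular program equivalent to $\Theta_{k,n}$ has more than $n^d$ rules.*

*Proof.* Suppose this fails for some $d\ge1$. Then there are infinitely many $k>d$ with the following property: for infinitely many $n$, some regular program $\Pi_{k,n}$ with at most $n^d$ rules is equivalent to $\Theta_{k,n}$.

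Fix such $k$ and $n$. Call $T\subseteq\{p_1,\dots,p_n\}$ a *countermodel* if it violates a rule $r\in\Pi_{k,n}$ active in it. In that case $T$ is contained in

$$T_r=\{p_1,\dots,p_n\}\setminus(N(r)\cup H(r)).$$

The rule $r$ is also active in $T_r$ and violated by it. Hence $T_r$ is not an answer set, and so $|T_r|<k$. There are therefore at most $2^kn^d$ countermodels.

For each countermodel $T$, add to $\Pi_{k,n}$ the constraint

$$\bigwedge_{p_i\in T}\neg\neg p_i\ \wedge\bigwedge_{p_i\notin T}\neg p_i\ \to\ \bot .$$

This changes neither the answer sets nor the countermodels, and leaves at most $(2^k+1)n^d$ rules. For fixed $k$, let $\Gamma_k$ be a limit of the enlarged programs. It has width at most $d$, and it accepts the word $+^l$ iff $l\ge k$. We also have:

$$\text{if }l>d,\text{ then }T(+^l)\text{ violates no clause of }\Gamma_k(+^l).\tag{1}$$

Indeed, otherwise Theorem 1 would give a placement $w$ of $+^l$ on which $\Gamma_k$ agrees with one of the enlarged programs, and $T(w)$ would be a countermodel of that program. The constraint added for $T(w)$ would give a clause of $\Gamma_k(w)$ with a support of size $l>d$.

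By Lemma 3 and Lemma 2(ii), two of our values $k<k'$ satisfy $V(\Gamma_k)\subseteq V(\Gamma_{k'})$. Let $w=+^k$. Since $\Gamma_k$ accepts $w$, every proper subset of $T(w)$ violates a clause of $\Gamma_k(w)$. By the inclusion, it also violates a clause of $\Gamma_{k'}(w)$. By (1) for $\Gamma_{k'}$, and since $k>d$, the set $T(w)$ itself violates no clause of $\Gamma_{k'}(w)$. So $\Gamma_{k'}$ accepts $+^k$, contradicting $k<k'$. □

**Corollary 1.** *There is no polynomial $\pi$ such that every nested program of size $s$ has an equivalent regular program with at most $\pi(s)$ rules. The same holds for programs consisting of one cardinality rule, and for propositional formulas with their classical models in the role of answer sets.*

*Proof.* Suppose $\pi(s)\le s^a$ for all $s\ge2$. Apply Theorem 3 with $d=2a$ and fix $k\ge k_0$. For large $n$, the program, the cardinality rule and the formula of Example 1 all have size at most $n^2$. A regular program for them needs more than $n^{2a}$ rules. □

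Explicit negation has a marked effect on this cost.

**Corollary 2.** *There is a constant $c$ such that, for all $n\ge2$ and $k\le n$, the program*

$$\Theta_{k,n}\cup\{\neg p_i\to{\sim}p_i:i\in[n]\}$$

*has an equivalent canonical program with at most $n^c$ rules.*

*Proof.* Its answer sets are the complete interpretations whose word has at least $k$ letters $+$. Apply Proposition 2(ii) to an automaton with $k+1$ states. □

The closed world rules $\neg p_i\to{\sim}p_i$ only record information that each answer set already determines. Yet adding them makes the smallest equivalent regular program superpolynomially smaller, because the working memory now sits at known positions.

## 6 The cost of eliminating disjunction

By Theorem 2, disjunction does not enlarge the class of languages that have polynomial representations. The situation changes with binary atoms.

Take $\Sigma=\{\rho,+,-\}$ and the scheme

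$$\tau(\rho)=\{t,f\},\quad\tau(+)=\{p\},\quad\tau(-)=\{{\sim}p\},\quad\tau(\rho,+)=\tau(\rho,-)=\{\mathit{match}\},$$

with all other values empty. We call positions carrying $\rho$ *rows* and the other positions *columns*. Each literal of $T(w)$ has at most one column among its arguments. Put

$$\mathit{norow}(i,i')=\bigwedge_{i<h<i'}\neg t(h),\qquad\mathit{nocol}(j,j')=\bigwedge_{j<h<j'}\big(\neg p(h)\wedge\neg{\sim}p(h)\big).$$

Let $\mathit{eq}(i,j)$ stand for either $t(i)\wedge p(j)$ or $f(i)\wedge{\sim}p(j)$, so that a rule containing it abbreviates two rules. The regular program $D_n$ consists of the following rules, for all arguments in $[n]$ with $i<i'$ and $j<j'$, and all atoms $A$ with predicate $t$, $f$ or $\mathit{match}$:

$$\neg\neg p(j)\to p(j),\qquad\neg\neg{\sim}p(j)\to{\sim}p(j),\qquad\neg\neg t(i)\to t(i)\vee f(i),\tag{2}$$

$$\mathit{norow}(0,i)\wedge\mathit{eq}(i,j)\to\mathit{match}(i,j),\tag{3}$$

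$$\mathit{match}(i,j)\wedge\mathit{norow}(i,i')\wedge\mathit{nocol}(j,j')\wedge\mathit{eq}(i',j')\to\mathit{match}(i',j'),\tag{4}$$

$$\mathit{match}(i,j)\wedge\mathit{norow}(i,n+1)\wedge\neg\neg A\to A.\tag{5}$$

It has $O(n^4)$ rules of length $O(n)$, and it follows the saturation technique of Eiter and Gottlob (1995). A *factor* of a word is a block of consecutive letters.

**Lemma 4.** *Let $w$ be placed in $[n]$ and spell $\rho^mv$, where $m\ge1$ and $v\in\{+,-\}^*$. Then $T(w)$ is an answer set of $D_n$ iff every word in $\{+,-\}^m$ is a factor of $v$.*

*Proof.* Every rule active in $T(w)$ has a head literal in $T(w)$, so $T(w)$ violates none of them. For $u\in\{+,-\}^m$, let $J_u\subsetneq T(w)$ consist of the following literals:

- all literals $p(j)$ and ${\sim}p(j)$ in $T(w)$;
- for the $a$-th row $i$, the atom $t(i)$ if $u_a=+$, and $f(i)$ otherwise;
- for the $a$-th row $i$, all atoms $\mathit{match}(i,j)$ such that an occurrence of $u_1\cdots u_a$ as a factor of $v$ ends at column $j$.

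The set $J_u$ violates no active rule among (2)–(4). Conversely, every subset of $T(w)$ with this property contains some $J_u$. If $u$ is not a factor of $v$, then $J_u$ violates no active rule (5) either, and $T(w)$ is not an answer set. If every $u$ is a factor, then every $J_u$ contains a $\mathit{match}$ atom for the last row. The rules (5) then force any subset that violates no active rule to be $T(w)$. □

**Theorem 4 (Disjunction).** *For every $d$ and all sufficiently large $n$, every canonical program equivalent to $D_n$ has more than $n^d$ rules.*

*Proof.* Suppose not. By Theorem 1 and Lemma 4, there is an invariant Horn system $\Gamma$ of bounded width that accepts $\rho^mv$ iff all words in $\{+,-\}^m$ are factors of $v$. We will cut $v$ in two and show that too little information crosses the cut.

*Step 1: shapes.* Add to the support of each clause the arguments of its head literal, if it has one. This preserves heredity, invariance and acceptance, and increases the width by at most $2$. We may thus assume that $B\cup H\subseteq T(w|_S)$ in every clause. Let $e$ bound the width.

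The *shape* of a clause is the triple $(w|_S,B,H)$, up to order-preserving renaming of $S$. There are finitely many shapes, and a clause is determined by its shape and its support. For a shape $s$, let $V_s$ consist of the words $w$, with a set $S$ marked, such that $\Gamma(w)$ contains a clause of shape $s$ and support $S$. Heredity makes $V_s$ an $e$-hereditary set. By Lemma 2, it is accepted by a deterministic finite automaton $\mathcal A_s$. These automata do not depend on $m$.

*Step 2: signals.* Fix $m\ge2$. We will consider finitely many words $\rho^mxy$ with $x,y\in\{+,-\}^*$. Place the rows on $[m]$ and $x$ immediately after them. Let $y$ start at a fixed position beyond the end of every $x$ under consideration. A literal is *right* if it has an argument in $y$, and *left* otherwise. The set of left literals depends only on $x$, and the set of right literals only on $y$.

A *signal* is a tuple $z=(s,R,a,q)$ in which $R\subseteq[m]$, the shape $s$ has a word $\rho^{|R|}u$ with $u\in\{+,-\}^*$, $0\le a\le|u|$, and $q$ is a state of $\mathcal A_s$. Since $|R|\le e$, the number $\nu$ of signals is $O(m^e)$. We define the halves of a signal as follows.

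- A *left half* of $z$ in $x$ is a set $U$ of positions of $x$ that spells the first $a$ letters of $u$, and such that $\mathcal A_s$ reaches $q$ on reading $\rho^mx$ with $R\cup U$ marked.
- A *right half* of $z$ in $y$ is a set $U'$ of positions of $y$ that spells the remaining letters of $u$, and such that $\mathcal A_s$, started in $q$, accepts $y$ with $U'$ marked.

Each literal of $s$ has at most one column argument. If that argument is among the last $|u|-a$ positions, give the literal to the right half, renaming its arguments into $R\cup U'$. Give all other literals to the left half, renaming into $R\cup U$. Each half thus has a body and possibly a head. By construction, the clauses of $\Gamma(\rho^mxy)$ are exactly those obtained by joining a left half in $x$ and a right half in $y$ of the same signal.

*Step 3: transcripts.* Introduce atoms $z^{\mathrm L}$ and $z^{\mathrm R}$ for each signal $z$. Define a program $\Lambda_x$ without negation as follows. For each left half of $z$ in $x$, with body $B$, include the rule $\bigwedge B\to z^{\mathrm L}$. If the half has a head $A$, also include $\bigwedge B\wedge z^{\mathrm R}\to A$. Define $\Lambda'_y$ symmetrically from the right halves in $y$.

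In the least model of $\Lambda_x\cup\Lambda'_y$, a signal atom holds exactly when the body of some corresponding half holds. Hence the other literals of this model form the least set that violates no clause with a head. The full set $T(\rho^mxy)$ violates precisely the clauses without a head. Therefore $\Gamma$ accepts $\rho^mxy$ iff the least model satisfies two conditions:

- it contains all left and all right literals;
- it does not contain both $z^{\mathrm L}$ and $z^{\mathrm R}$ for any signal $z$ whose shape has no head.

For an accepted pair $(x,y)$, derive the least model one element at a time. The *transcript* of the pair is the list of signal atoms in the order in which they are derived. There are at most $(2\nu+1)^{2\nu}$ transcripts.

We claim that if accepted pairs $(x,y)$ and $(x',y')$ have the same transcript, then $(x,y')$ is accepted. The bodies of $\Lambda_x$ contain only left literals and atoms $z^{\mathrm R}$. Left literals and atoms $z^{\mathrm L}$ are derived only by $\Lambda_x$. So each $z^{\mathrm L}$ in the transcript follows from $\Lambda_x$ and the earlier entries. Likewise, each $z^{\mathrm R}$ follows from $\Lambda'_{y'}$ and the earlier entries. By induction, $\Lambda_x\cup\Lambda'_{y'}$ derives the whole transcript. It then derives all left literals for $x$ and all right literals for $y'$. These literals and the transcript together are closed under both programs, so they form the least model. Both acceptance conditions hold, which proves the claim.

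*Step 4: counting.* Let $E$ be the set of the $2^{m-2}$ words in $\{+,-\}^m$ that begin and end with $+$. For $G\subseteq\{+,-\}^m$, let $\mathit{list}(G)$ list the members of $G$ in some order, each followed by $m$ letters $-$. A member of $E$ can occur as a factor of a concatenation of such lists only as one of the listed words. This is because its two ends cannot lie in a separator, and it is too short to span one.

For $G\subseteq E$, put

$$x_G=\mathit{list}(G),\qquad y_G=\mathit{list}(\{+,-\}^m\setminus G).$$

All $2^{2^{m-2}}$ pairs $(x_G,y_G)$ are accepted. For large $m$ this number exceeds $(2\nu+1)^{2\nu}$, so two distinct sets $G,G'$ give the same transcript. Without loss of generality, there is $u\in G'\setminus G$. By Step 3, $(x_G,y_{G'})$ is accepted. But $u$ is not a factor of $x_Gy_{G'}$, a contradiction. □

Together with Corollary 1, this shows that canonical, regular and nested programs form a strict hierarchy of succinctness.

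## 7 Related work

The closest work is that of Shen and Zhao (2014). They asked whether propositional formulas can be translated into canonical programs of polynomial size over the same atoms, and answered negatively by means of an exponential lower bound for parity. Proposition 1 contradicts that bound under their definitions of canonical program, representation and size.

Their proof normalises the rules whose bodies mention all atoms, and then asserts that the resulting parity program is equivalent to its completion. For $n\ge5$, the set $\{p_1,p_2,p_3,p_4\}$ is a model of the completion of our program, both before and after that normalisation, because $p_2$ and $p_4$ support each other. An exponential bound for parity is also the main claim of Shen and Zhao (2024); our comparison is with the definitions in the 2014 paper.

The qualitative conclusion of Shen and Zhao is nevertheless true. Corollary 1 proves it for a different family and extends it to disjunctive programs. In the opposite direction, Lifschitz and Razborov (2006) showed that normal programs have no equivalent formulas of polynomial size unless $\mathrm P\subseteq\mathrm{NC}^1/\mathrm{poly}$. If that inclusion fails, formulas are therefore incomparable in succinctness with both canonical and regular programs.

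The lower bound of Cabalar, Pearce and Valverde (2005) concerns strong equivalence, so it does not cover translations like those of Section 3. Eiter et al. (2004) exclude a polynomial elimination of disjunction provided that the polynomial hierarchy does not collapse. Theorem 4 needs no such hypothesis, although it uses double negation in the source program. Zhang and Zhang (2017) separate first-order disjunctive and normal programs under bounds on the arity of auxiliary predicates. There, one program serves all domain sizes, whereas we allow an unrelated ground program for each $n$.

In Definition 1, undefinedness acts as a *neutral letter*. Theorem 2 is thus a Crane Beach property: in the presence of a neutral letter, non-uniformity yields only regular languages. This property fails for circuits of bounded depth (Barrington et al. 2005). Barloy et al. (2022) study neutral letters for first-order logic with one quantifier alternation.

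Several of our tools come from that area and from complexity theory. Barrington and Straubing (1995), among others, use Ramsey's theorem to make a non-uniform device homogeneous. The choice of $Y$ in Theorem 1 is a random restriction in the tradition of Furst, Saxe and Sipser (1984). The transcripts of Theorem 4 are a form of crossing sequences (Hennie 1965). The step specific to logic programs is the heredity of active rules, which lets well-quasi-orders handle negative bodies and heads of unbounded length.

## 8 Conclusions

We have shown that auxiliary atoms are necessary for any polynomial elimination of nested expressions, cardinality constraints or disjunction, even when only answer sets have to be preserved. For conditions on the sequence of true and explicitly false atoms, polynomial-size regular programs have exactly the power of finite automata. The reduction to regular programs in Aguado et al. (2019) therefore cannot be replaced by a polynomial one over the same atoms.

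Three questions remain open. The first is the true exponent for "at least $k$ of $n$", which tends to infinity with $k$ and is $O(\log k)$. The second is whether some nested programs need exponentially many regular rules. The third concerns programs whose answer sets are all complete. Our lower bounds use interpretations in which most atoms are undefined, and Corollary 2 shows that the complete case behaves differently.
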